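\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\OutAut}{OutAut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{/\!\!/}

\numberwithin{equation}{section}

\begin{document}

\title{Picard groups of duals of algebraic Lie algebras}
\author{Claude}
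\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Fernandes conjectured that every self Morita equivalence of the dual of a Lie algebra $\g$ comes from a Poisson diffeomorphism. We prove this for every algebraic Lie algebra after one stabilization: $\Pic(\g^*)\simeq\OutAut(\g^*\times\R^2)$. If the semisimple quotient of $\g$ is compact, for instance if $\g$ is solvable and algebraic, we remove the factor $\R^2$ and obtain the conjecture as stated. A step in the proof is that coadjoint orbits of an algebraic group which correspond under a self Morita equivalence are symplectomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morita equivalence, defined for Poisson manifolds by Xu \cite{Xu}, compares two Poisson manifolds through a symplectic manifold that fibers over both. It remembers the leaf space, the transverse Poisson structures and the fundamental groups of the leaves. It forgets the leaves themselves: all simply connected symplectic manifolds are Morita equivalent. Bursztyn and Weinstein \cite{BW} organized the self equivalences of an integrable Poisson manifold $P$ into the \emph{Picard group} $\Pic(P)$, and showed that it contains the group $\OutAut(P)$ of Poisson diffeomorphisms modulo inner ones. This inclusion is often strict. Besides symplectic and zero Poisson structures, Picard groups have been computed for classes of log symplectic structures \cite{RS,Vi}.

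For the linear Poisson structure on the dual of a compact semisimple Lie algebra $\g$, Bursztyn and Fernandes \cite{BF} proved that
\begin{equation}\label{eq:conj}
\Pic(\g^*)=\OutAut(\g^*),
\end{equation}
and identified both sides with the finite group $\OutAut(\g)$. They conjectured that \eqref{eq:conj} holds for every Lie algebra. Their proof uses the compactness of the group and the vanishing of the first Poisson cohomology. For a general $\g$ the leaves are neither compact nor closed, and the first Poisson cohomology is infinite dimensional already for $\mf{sl}_2(\R)$ \cite{MZ}.

In this paper we treat \emph{algebraic} Lie algebras, that is, Lie algebras of real linear algebraic groups. No further condition is imposed in our main result.

\begin{thm}\label{thm:stable}
Let $\g$ be an algebraic Lie algebra, and give $\R^2$ its standard symplectic structure. Every self Morita equivalence of $\g^*$, multiplied by the identity equivalence of $\R^2$, is induced by a Poisson diffeomorphism of $\g^*\times\R^2$. Hence
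\[
\Pic(\g^*)\simeq\OutAut(\g^*\times\R^2).
\]
\end{thm}

The statement resembles the theorem of Brown, Green and Rieffel \cite{BGR}, by which Morita equivalences of $\sigma$-unital $C^*$-algebras become isomorphisms after tensoring with the compact operators. Unlike that theorem, it has no counterpart for arbitrary Poisson manifolds (Example~\ref{ex:zero}).

Call $\g$ \emph{amenable} if its quotient by the radical is of compact type. For such algebras the stabilization is not needed.

\begin{thm}\label{thm:exact}
If $\g$ is algebraic and amenable, then $\Pic(\g^*)=\OutAut(\g^*)$. In particular, the conjecture holds for all solvable algebraic Lie algebras.
\end{thm}

The conjecture predicts that on $\g^*$ a Morita equivalence does remember the symplectic geometry of the leaves. This holds for all algebraic $\g$, again without stabilization.

\begin{thm}\label{thm:leaves}
Let $\g$ be algebraic. Two coadjoint orbits which correspond under a self Morita equivalence of $\g^*$ are symplectomorphic.
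\end{thm}

We do not settle the conjecture in full. We neither remove the factor $\R^2$ in general, nor treat Lie algebras that are not algebraic.

The proofs start with the rescaling that \cite{BF} applies to Poisson diffeomorphisms. Applied to a bimodule, it produces a time-dependent Poisson vector field on $\g^*$. The bimodule comes from a diffeomorphism as soon as this vector field can be made complete by adding a Hamiltonian one (Section~\ref{sec:picard}). We solve this completeness problem in three steps.

The first step is a general criterion which reduces the problem to the closure of one moving leaf (Proposition~\ref{prop:fiber}). It is in the spirit of del Hoyo's construction of complete Ehresmann connections \cite{dH}.

The second step passes from a leaf and its boundary to its closure (Proposition~\ref{prop:glue}). This is an isotopy extension problem for a noncompact subset of the leaf, and cutting off Hamiltonians does not solve it. We separate the two flows along an auxiliary direction, an idea familiar from symplectic folding \cite{LM}. The direction is supplied by $\R^2$ or, in the amenable case, by a semi-invariant polynomial.

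The third step shows that the family of orbits swept out by a leaf is symplectically trivial (Section~\ref{sec:families}). Duflo's theory \cite{Du} describes each orbit by induction from a subgroup, but the subgroup can jump as the orbit moves. We prove that the relevant reductive part of the inducing data does not jump. We then deform all the orbits simultaneously to models induced from a compact group. For related models of certain elliptic orbits see \cite{Mc,De}, and for local triviality of submersions with noncompact fibers in the smooth category see \cite{Me}.

The three theorems are deduced in Section~\ref{sec:applications}.

\section{Complete Poisson connections}\label{sec:connections}

\subsection{Families and connections}

\begin{defn}
A \textbf{family} is a Poisson manifold $\mc P$ with a Casimir function $t$ and a Poisson vector field $V$ such that $V(t)=1$. A \textbf{connection} is a vector field $V+X_H$, with $H\in C^\infty(\mc P)$. A subset is \textbf{invariant} if it is a union of trajectories of every connection.
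\end{defn}

An invariant submanifold is again a family. We fix a compact interval $I$, and tacitly intersect all subsets with $t^{-1}(I)$. For a connection $W$, let $\Dom(W)$ be the open set of points whose trajectory is defined over all of $I$. The trajectories through a compact set $E\subset\Dom(W)$ form a compact set, the \textbf{track} of $E$. Using only forward or backward trajectories, we define $\Dom^\pm(W)$ and forward and backward tracks. We say that $W$ is \textbf{complete on} an invariant set $Y$ if $Y\subset\Dom(W)$, and that $Y$ is \textbf{complete} if such a $W$ exists.

\begin{lem}\label{lem:modify}
Let $Y$ be closed and invariant, and let $H$ have compact support, with $Y\cap\supp H\subset\Dom(W)$. Then $Y\cap\Dom(W)\subset\Dom(W+X_H)$. The same holds for $\Dom^\pm$.
\end{lem}

\begin{proof}
The new trajectory of a point $\xi\in Y\cap\Dom(W)$ stays in the $W$-track of the compact set $\{\xi\}\cup(Y\cap\supp H)$.
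\end{proof}

In particular, the Hamiltonian of a connection that is complete on $Y$ can be prescribed arbitrarily near a compact set.

\begin{lem}\label{lem:basic}
Let $Y$ and $Y'$ be closed and invariant.
\begin{enumerate}[(a)]
\item If every compact subset of $Y$ lies in $\Dom^+(W)$ for some $W$ and in $\Dom^-(W')$ for some $W'$, then $Y$ is complete.
\item If $Y$ and $Y'$ are complete, so is $Y\cup Y'$.
\item If $Y$ is complete over a neighborhood of each point of $I$, it is complete over $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Exhaust $Y$ by compact sets $E_n$. Suppose that $E_n\subset\Dom^+(V+X_{H_n})$, with forward track $T_n$. Choose $W$ with $T_n\cup E_{n+1}\subset\Dom^+(W)$. By Lemma~\ref{lem:modify} we may change its Hamiltonian to a function $H_{n+1}$ equal to $H_n$ near $T_n$. A partition of unity then gives one function which agrees with each $H_n$ near $T_n$. So there is a connection $W^+$ with $Y\subset\Dom^+(W^+)$, and similarly there is $W^-$.

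Given a compact set $E\subset Y$, make $W^-$ agree with $W^+$ near the forward $W^+$-track of $E$. The resulting connection $W$ has $E\subset\Dom(W)$. Now repeat the exhaustion with $\Dom$ in place of $\Dom^+$.

(b) Let $W$ and $W'$ be complete on $Y$ and $Y'$. Given a compact set $E$, make $W'$ agree with $W$ near the $W$-track of $E\cap Y$, and apply (a).

(c) It suffices to treat connections $W$ and $W'$ that are complete over $[t_0,t_2]$ and $[t_1,t_3]$, where $t_0<t_1<t_2<t_3$. Given $E$, make $W'$ agree with $W$ near the $W$-track over $[t_0,t_2]$ of $E\cap\{t\le t_2\}$. Pass from $W$ to $W'$ by a cutoff function of $t\in(t_1,t_2)$. Then $E$ lies in $\Dom^+$ of the result. The backward direction is symmetric, and (a) applies.
\end{proof}

\subsection{A fiberwise criterion}

\begin{prop}\label{prop:fiber}
Let $Z\subset Y$ be closed and invariant, and let $\beta:Y\setminus Z\to\R^d$ be a continuous map with invariant fibers. If $Z\cup\beta^{-1}(b)$ is complete for every $b\in\R^d$, then $Y$ is complete.
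\end{prop}

\begin{proof}
Treating one coordinate at a time, we may assume that $d=1$. For $\Delta\subset\R$ closed, write $Y_\Delta=Z\cup\beta^{-1}(\Delta)$. We may assume that $V$ is complete on $Z$. Let $E\subset Y$ be compact, and let $T_Z$ be the $V$-track of $E\cap Z$. By Lemma~\ref{lem:modify}, we can choose all Hamiltonians below to vanish near $T_Z$.

If $W$ is complete on $Y_{\{b\}}$, then $E\setminus\Dom(W)$ is a compact subset of $Y\setminus Z$ on which $\beta\neq b$. Likewise $\beta$ is bounded on $E\setminus\Dom(V)$. So there is a finite set $F$ which cuts $\R$ into closed intervals $\Delta$ such that
\[
E\cap Y_\Delta\subset\Dom(V+X_{H_\Delta})
\]
for some $H_\Delta$. Let $T_\Delta$ be the corresponding track, and put $T=\bigcup T_\Delta$. Note that $T\cap Z=T_Z$.

Let $W'=V+X_{H'}$ be complete on $Y_F$, using Lemma~\ref{lem:basic}(b). As before, $F$ has a closed neighborhood $N$ with $T\cap Y_N\subset\Dom(W')$. The compact sets $T'_\Delta=T_\Delta\cap Y_{\Delta\setminus\operatorname{int}N}$ meet each other only in $T_Z$. Hence there is a function $H$, with compact support in an arbitrarily small neighborhood of $T$, which equals $H_\Delta-H'$ near each $T'_\Delta$. Choose it with $Y_N\cap\supp H\subset\Dom(W')$.

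By Lemma~\ref{lem:modify}, $E\cap Y_N\subset\Dom(W'+X_H)$. The other points of $E$ follow their trajectories in the sets $T'_\Delta$. We conclude by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{rmk}\label{rmk:equiv}
Suppose that a Lie group acts properly on $\mc P$, preserving the Poisson structure, $t$ and $V$. The results above hold with the same proofs if only invariant Hamiltonians are allowed. One replaces compact sets by invariant sets with compact quotient.
\end{rmk}

\subsection{Crossing the boundary of a leaf}

Let $P$ be a Euclidean vector space with a Poisson structure, and consider a family $\mc P=P\times\R$ with $t$ the second projection. Let $\mc Q$ be an invariant embedded submanifold, with fibers $Q_t$ and boundary $\mc Z=\overline{\mc Q}\setminus\mc Q$. Let $y$ be a linear function on $P$ with $|y(\xi)|\le|\xi|$.

\begin{prop}\label{prop:glue}
Assume the following.
\begin{enumerate}[(i)]
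\item The flow of $X_y$ is complete, it is free and proper on $\mc Q$, and $|\xi|^2$ is convex along it.
\item Over a neighborhood of each point of $I$, the family $\mc Q$ has a complete connection which annihilates $y$.
\item There is $\kappa>0$ with this property. Given $t$, a compact subset $C$ of the fiber of $\overline{\mc Q}$ over $t$, a compact set $C_0\subset C\cap Q_t$ and $A>0$, there is $k\in C_c^\infty(Q_t)$ whose flow $\psi_s$ satisfies $y\circ\psi_1\ge A$ on $C_0$ and
\[
|\psi_s(\xi)-\xi|\le1+\kappa\,\big(y(\psi_s(\xi))-y(\xi)\big)\qquad(\xi\in C\cap Q_t,\ 0\le s\le1).
\]
\end{enumerate}
If $\mc Z$ is complete, then so is $\overline{\mc Q}$.
\end{prop}

\begin{proof}
Assume that $V$ is complete on $\mc Z$. By Lemma~\ref{lem:basic}(a) and symmetry, it suffices to carry a compact set $E\subset\overline{\mc Q}$ forward to the end of $I$. Let $T_Z$ be the $V$-track of $E\cap\mc Z$. Choose $r$ with $|\xi|<r$ on $E\cup T_Z$, and set
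\[
r'=r+1+\kappa(2r+1).
\]
Let $c$ bound the $P$-component of $V$ on $\{|\xi|\le r'+2\}$, for $t$ near $I$. Divide $I$ into intervals of length less than $1/(c+1)$ over which (ii) applies.

Let $J=[t_0,t_1]$ be one of them. Suppose inductively that a connection $W_0$, equal to $V$ near $\mc Z$, carries $E\cap\{t\le t_0\}$ forward to a compact set $C$ over $t_0$. We continue over $J$. The size of $C$ is not controlled, but $C\cap\mc Z\subset T_Z$.

\emph{Step 1: moving the distant part of $C$.} Apply (iii) with $C_0=C\cap\{|\xi|\ge r\}$ and $A=r+1$, and extend $\psi_s$ by the identity on $\mc Z$. Let $E_{t_0}$ and $E_J$ be the parts of $E$ over $t_0$ and $J$, and put
\[
E'=\psi_1(C)\cup\bigcup_{0\le s\le1}\psi_s(E_{t_0})\cup E_J .
\]
By the choice of $r'$, each point of $E'$ satisfies $|\xi|\le r'$ or $y\ge r+1$.

Choose a compact neighborhood $N$ of $E'\cap\mc Z$ in $E'$ whose forward $V$-track $T_N$ over $J$ exists and lies in $\{|\xi|<r\}$. The closure $E''$ of $E'\setminus N$ is a compact subset of $\mc Q$. The forward $V$-track $D$ of $E''\cap\{|\xi|\le r'\}$ over $J$ exists, and is a compact subset of $\mc Q\cap\{|\xi|<r'+1\}$.

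\emph{Step 2: a cutoff which controls $y$.} On $\mc Q$ write $V=U+X_H$, with $U$ as in (ii). Then $|X_yH|=|Vy|\le c$ where $|\xi|\le r'+2$. We claim that there is $H'\in C_c^\infty(\mc Q)$, equal to $H$ near $D$, with $|X_yH'|\le c+1$ everywhere.

By a partition of unity on the orbit space of $X_y$, it suffices to find $H'$ near one flow line meeting $D$. Take coordinates $(s,w)\in\R\times\Omega$ with $X_y=\partial_s$. By convexity, the line meets $\{|\xi|<r'+2\}$ in an interval. So, for small $\Omega$, there are compact intervals $\Delta'\subset\operatorname{int}\Delta$ such that $\Delta\times\Omega$ lies in this ball and $D\cap(\R\times\Omega)\subset\Delta'\times\Omega$. Let $b:\R\to\Delta$ be the identity near $\Delta'$, with $0\le b'\le1$. Then $\chi(s)H(b(s),w)$ has the required properties, if $\chi$ is a cutoff function equal to $1$ on $\Delta$ with sufficiently small derivative.

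\emph{Step 3: joining the two flows.} The connection $U'=U+X_{H'}$ on $\mc Q$ is complete over $J$, agrees with $V$ near $D$, and satisfies $|U'y|\le c+1$. So the forward $U'$-track $T$ of $E''$ lies in $D\cup\{y>r\}$. Therefore the compact set $T\cap\supp(H'-H)$ is disjoint from $T_N$ and from $\mc Z$.

Cut off $H'-H$ outside a small neighborhood of this set, extend it to $\mc P$, and add its Hamiltonian vector field to $V$. We obtain a connection $W$ which equals $U'$ along $T$ and equals $V$ near $T_N\cup\mc Z$. It carries $E'$, and hence a neighborhood of $E'$, forward to $t_1$.

\emph{Step 4: inserting $\psi_s$.} Extend $k$ to a compactly supported function on $\mc P$ vanishing near $\mc Z$. Let $\rho_\eps(t)=\rho((t-t_0)/\eps)$, where $\rho$ is smooth and monotone, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Since $t$ is a Casimir,
\[
W_0+\rho_\eps(t)(W-W_0)+\rho_\eps'(t)X_k
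\]
is a connection, and it equals $V$ near $\mc Z$. For small $\eps$, at time $t_0+\eps$ it has carried $C$, and the part of $E$ over $[t_0,t_0+\eps]$, into any given neighborhood of $E'$. Afterwards it equals $W$. This completes the induction.
\end{proof}

\section{The Picard group of a linear Poisson structure}\label{sec:picard}

In this section $\g$ is any Lie algebra, and $\widetilde G$ is its simply connected group. We write $\theta$ for the left Maurer--Cartan form of any Lie group. Signs are chosen so that an action preserving a 1-form $\vartheta$ has moment map $x\mapsto\vartheta(x)$ with respect to $\d\vartheta$, and so that moment maps are Poisson. Thus the symplectic form of the coadjoint orbit of $\xi$ pulls back to $\d\langle\xi,\theta\rangle$.

A self Morita bimodule of $\g^*$ is a symplectic manifold $(S,\omega)$ with a Poisson map $p$ and an anti-Poisson map $q$ to $\g^*$, which generate commuting left and right actions of $\widetilde G$. The map $q$ is a principal bundle for the left action, and $p$ for the right action; see \cite{Xu} and \cite[Section~2]{BF}. The leaf $L$ corresponds to the leaf $q(p^{-1}(L))$. The two have the same dimension, since the codimension of each is $\dim(\ker\d p\cap\ker\d q)$.

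\begin{prop}\label{prop:family}
For each bimodule $S$ there is a family $(\g^*\times\R,t,V)$ with the following properties.
\begin{enumerate}[(a)]
\item Every union of leaves $A\subset\g^*$ determines an invariant set $\mc A\subset\g^*\times\R$. This assignment commutes with unions, complements and closures, and an invariant continuous function on $A$ determines one on $\mc A$. For each $t$, the map $A\mapsto A_t$ is induced by a homeomorphism of the leaf space.
\item If $L$ is an embedded leaf, then $\mc L$ is a connected embedded submanifold, and the inclusions $L_t\subset\mc L$ are weak homotopy equivalences. Every pair of corresponding leaves occurs as $(L_0,L_1)$, up to an affine Poisson automorphism applied to the first.
\item If the family is complete over $[0,1]$, then $S$ is induced by a Poisson diffeomorphism. If its product with $\R^2$ is complete over $[0,1]$, the same holds for the product of $S$ with the identity bimodule of $\R^2$.
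\end{enumerate}
\end{prop}

\begin{proof}
The leaf $p(q^{-1}(0))$ is a point, that is, a character of $\g$. Translation by a character is a Poisson automorphism, so we may assume that $p^{-1}(0)=q^{-1}(0)$. A section of $q$ identifies $S$ with $\widetilde G\times\g^*$, so that
\[
q(g,\xi)=\xi,\qquad p(g,\xi)=g\cdot f(\xi),\qquad \omega=\d\langle f,\theta\rangle+q^*B .
\]
Here $B$ is a closed 2-form and $f(0)=0$. The map $\d_0f$ is invertible, because the section is transverse to $p^{-1}(0)$.

Let $m_t$ be multiplication by $t$. Then $f_t=t^{-1}f\circ m_t$ and $B_t=t^{-1}m_t^*B$ are smooth in $t\in\R$, with $f_0=\d_0f$ and $B_0=0$. They define $(S_t,\omega_t,p_t,q)$ by the same formulas. For $t\ne0$ this is a rescaled copy of $S$, hence a bimodule. By continuity $q$ is anti-Poisson also for $t=0$. So $f_0$ is a linear Poisson automorphism, and $S_0$ is the identity bimodule $T^*\widetilde G$ twisted by it.

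Let $\mc S=\widetilde G\times\g^*\times\R$. Both actions are smooth on $\mc S$, and $p,q:\mc S\to\g^*\times\R$ are principal bundles. Write $\omega_t=\d\vartheta_t$, where $\vartheta_t$ is the sum of $\langle f_t,\theta\rangle$ and a primitive of $B_t$ depending smoothly on $t$. Set $\widetilde V=\partial_t+Z_t$, where $i_{Z_t}\omega_t=-\dot\vartheta_t$. This vector field preserves the symplectic forms and is left invariant. It also preserves $p$, since for $x\in\g$
\[
\widetilde V\langle p,x\rangle=\dot\vartheta_t(x)+\omega_t(Z_t,x)=0 .
\]
Let $V$ be the projection of $\widetilde V$ along $q$. Every connection $V+X_H$ has the left invariant lift $\widetilde V-X_{q^*H}$, which preserves $p$ and the symplectic forms. By invariance, a lifted trajectory exists as long as its projection does.

Put $\mc A=q(p^{-1}(A\times\R))$. Then (a) follows, because $p$ and $q$ are principal bundles. The inclusion $p^{-1}(L\times\{t\})\subset p^{-1}(L\times\R)$ is a homotopy equivalence of principal bundles over $L_t\subset\mc L$, which gives (b).

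For (c), the lift of a complete connection has a flow $\Phi:S_0\to S_1$. It is a symplectomorphism with $p\circ\Phi=p$ and $q\circ\Phi=\phi\circ q$, for a Poisson diffeomorphism $\phi$. So $S_1=S$ differs from $S_0$ by $\phi$. For the second assertion, argue in the same way on $\mc S\times\overline{\R^2}$, and multiply $\Phi$ by the identity of $\R^2$.
\end{proof}

\section{Coadjoint orbits of algebraic groups}\label{sec:orbits}

From now on $G\subset\mathrm{GL}_n(\R)$ is the identity component of a real algebraic group with Lie algebra $\g$, and $K$ is a maximal compact subgroup. By an \emph{algebraic subgroup} we mean an open subgroup of the real points of an algebraic subgroup. Such a group has finitely many components, and its orbits in algebraic representations are locally closed. It is the semidirect product of a reductive \emph{Levi factor} and its unipotent radical, and every reductive subgroup is conjugate into the Levi factor under the unipotent radical \cite{Mo56}. It is also the product of a maximal compact subgroup and a connected subgroup of matrices with positive eigenvalues. A matrix with positive eigenvalues lies in the identity component of every algebraic subgroup containing it.

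A semisimple matrix is \emph{hyperbolic} or \emph{elliptic} if its eigenvalues are real or imaginary, respectively. Orthogonality in $\g$ refers to the trace form, which is nondegenerate on the Lie algebra of a reductive algebraic subgroup. For $x\in\g$ we put
\[
x^\flat=\tr(x\,\cdot)\in\g^* .
\]
It vanishes on the unipotent radical of any algebraic subalgebra containing $x$. The annihilator of $\mf b\subset\g$ is $\mf b^\circ$. For a Hamiltonian $B$-space $X$ we write $\Ind_B^G(X)=(T^*G\times X)\red B$.

\subsection{Presentations}

The next lemma is essentially Duflo's description of coadjoint orbits \cite[Chapter~I]{Du}. We include a proof of the form that we need.

\begin{lem}\label{lem:duflo}
Every $\xi\in\g^*$ can be written as $\xi=v+\sigma^\flat$, with the following data. There is an algebraic subgroup $B=R\ltimes N$, with $R$ reductive and $N$ unipotent, $v$ is fixed by $R$ and vanishes on $\mf r$, and $\sigma\in\mf r$. For all $\mu,\mu'\in\mf r$:
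\begin{enumerate}[(a)]
\item $v+\mu^\flat+\mf b^\circ\subset N(v+\mu^\flat)$.
\item If $g(v+\mu^\flat)=v+\mu'^\flat$, then $g\in B$ and its image in $R$ sends $\mu$ to $\mu'$. In particular, $R_\mu$ is a Levi factor of $G_{v+\mu^\flat}$.
\item $G(v+\mu^\flat)=\Ind_B^G(\mc O\times R\mu)$, where $\mc O=N(v|_{\mf b})$. In particular, $\dim G(v+\mu^\flat)-\dim R\mu$ does not depend on $\mu$.
\item The closure of $B(v+\mu^\flat)$ is $N(v+\overline{R\mu}^{\,\flat})$, and $G(v+\overline{R\mu}^{\,\flat})$ is open in the closure of $G(v+\mu^\flat)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B_0=G$. Let $N_i$ be the unipotent radical of $B_i$, let $\eta_i=\xi|_{\mf n_i}$, and set $B_{i+1}=N_i\,(B_i)_{\eta_i}$. The $N_i$ increase, and the $B_i$ decrease to a group $B=NB_\eta$, where $\eta=\xi|_{\mf n}$. A Levi factor $R$ of $B_\eta$ is one of $B$.

Let $\xi'$ be any extension of $\eta$ to $\g$. The group $(N_i)_{\eta_i}$ moves $\xi'|_{\mf b_i}$ by translations. The annihilator in $\mf b_i$ of the space of these translations is
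\[
\{x:\ \eta_i([x,(\mf n_i)_{\eta_i}])=0\}=\{x:\ x\cdot\eta_i\in\mf n_i\cdot\eta_i\}=\mf b_{i+1}.
\]
Descending induction on $i$ gives $\xi'+\mf b^\circ\subset N\xi'$. The same computation shows that $N_\eta$ fixes $\xi'|_{\mf b}$.

Define $\sigma\in\mf r$ by $\sigma^\flat|_{\mf r}=\xi|_{\mf r}$, and let $v$ be an $R$-fixed extension of $(\xi-\sigma^\flat)|_{\mf b}$. Then (a) holds, and after conjugating by $N$ we have $\xi=v+\sigma^\flat$.

An element $g$ as in (b) lies in every $B_i$, by induction. Its $N$-component fixes $\eta$, hence $(v+\mu^\flat)|_{\mf b}$. This proves (b). It also identifies the $B$-orbit of $(v+\mu^\flat)|_{\mf b}$ with $\mc O\times R\mu$. By (a), the preimage of this orbit in $\g^*$ is a single $B$-orbit. With (b) this gives (c). Since $N\eta$ is closed, it also gives the first part of (d).

Finally let $\xi'=v+\mu^\flat$. The orbit $B_i\eta_i$ is open in its closure. So the part of $\overline{B_i\xi'}$ lying over it is open in $\overline{B_i\xi'}$. This part is the homogeneous bundle $B_i\times_{B_{i+1}}\overline{B_{i+1}\xi'}$. Induction on $i$ completes the proof.
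\end{proof}

We call such data a \textbf{presentation} of $\xi$. Conjugating by $G_\xi$, we can make $R$ contain any given reductive subgroup of $G_\xi$. We call $\xi$ \textbf{semisimple} or \textbf{hyperbolic} if it has a presentation in which $\sigma$ is so. The set $\overline{R\sigma}$ is a finite union of orbits, and the orbit of the semisimple part of $\sigma$ is the only one of minimal dimension (see \cite{RSl}).

\subsection{The amenable case}

Suppose that $\g$ is amenable. Then $G=(K\times A)\ltimes U$, where $U$ is the unipotent radical and $A$ is a vector group generated by hyperbolic elements. Let $\g^*_{\mathrm{nc}}$ be the set of $\xi$ for which the $G$-orbit of $\xi|_{\mf u}$ is not closed. It is preserved by $G$, by nonzero scalars, and by adding any $x^\flat$. We use a Euclidean norm on $\g^*$ for which the weight spaces of $A$ are orthogonal.

\begin{lem}\label{lem:amenable}
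Let $\g$ be amenable.
\begin{enumerate}[(a)]
\item Every nonclosed orbit lies in $\g^*_{\mathrm{nc}}$.
\item There are $a\in\operatorname{Lie}A$ and finitely many homomorphisms $\chi:G\to\R$, with $\d\chi(a)\ne0$, such that for each orbit $L\subset\g^*_{\mathrm{nc}}$ there are one of these $\chi$ and a polynomial $f$ on $\mf u^*$ with
\[
f(g\xi)=e^{\chi(g)}f(\xi)>0\ \text{ on }L,\qquad f=0\ \text{ on }\overline L\setminus L.
\]
\item If $\xi_n$ and $\exp(s_na)\xi_n$ converge to points of the same orbit in $\g^*_{\mathrm{nc}}$, then $s_n$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
All algebraic subgroups of $G/U$ are reductive. So in Lemma~\ref{lem:duflo} we have $B=B_1$, and $R\sigma$ is compact. By the end of that proof, $L$ is the entire part of $\overline L$ lying over the orbit $L|_{\mf u}$. This gives (a).

Let $Y\subset\mf u^*$ be a nonempty invariant algebraic set, and let $Y'$ be the locus where the orbit dimension is not maximal. The ideal of $Y'$ in $\R[Y]$ contains a nonzero finite dimensional $K$-module, on which $U$ acts trivially and $A$ acts by scalars. The sum $f$ of the squares of an orthonormal basis is a nonnegative semi-invariant on $Y$. It vanishes on the boundary of every orbit in $Y$. If its weight is zero, then the orbits in $\{f>0\}$ are closed. Repeat with $Y\cap\{f=0\}$. The process stops after finitely many steps, and we choose $a$ outside the kernels of the nonzero weights. This proves (b).

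The function $|\xi|^2$ is convex along the flow of $a$. So if $|s_n|\to\infty$ in (c), one limit point has a bounded forward orbit and the other has a bounded backward orbit. As $f$ is bounded on both, this contradicts $\d\chi(a)\neq0$.
\end{proof}

Below, $\Gamma$ denotes either $K$ or $K\times\exp(\R a)$. The second choice is allowed only when $\g$ is amenable and the points considered lie in $\g^*_{\mathrm{nc}}$. In both cases $\Gamma\backslash G$ is contractible. By (c), $\Gamma$ acts properly on every family of such orbits, or of their coverings.

\subsection{Linear models}

We use the following theorem of Mostow \cite{Mo62}. Let $B$ be a closed subgroup of a Lie group $G'$, both with finitely many components, and let $K_B\subset K'$ be maximal compact subgroups. Then
\begin{equation}\label{eq:mostow}
G'\simeq K'\times_{K_B}(E\times B)
\end{equation}
as $K'\times B$-manifolds, for some representation $E$ of $K_B$. Let $B$ be an algebraic subgroup of the group of a presentation, conjugated so that $K_B\subset K$. Then \eqref{eq:mostow} gives an isomorphism of Hamiltonian $\Gamma$-spaces
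\begin{equation}\label{eq:ind}
\Ind_B^G(X)\simeq\Ind_{K_B}^\Gamma(T^*E\times X).
\end{equation}
For $\Gamma\neq K$, apply \eqref{eq:mostow} to $G'=\ker\chi$, which contains $K$ and $B$.

The factor $\mc O\simeq N\eta$ in Lemma~\ref{lem:duflo} is isomorphic to a symplectic representation of any compact subgroup of $R$. This follows from Kirillov's induction on $\dim N$. Divide $\mf n$ by the largest ideal contained in $\ker\eta$. If the quotient is zero or a Heisenberg algebra, the claim is clear. Otherwise it has a noncentral characteristic abelian ideal \cite[4.6.2]{Di}. The stabilizer $N_1$ of the restriction of $\eta$ to this ideal is a proper subgroup, and equivariantly $\mc O=\Ind_{N_1}^N(\mc O_1)\simeq T^*(\mf n/\mf n_1)\times\mc O_1$.

Let $M\subset G$ be a reductive algebraic subgroup with maximal compact subgroup $K_M\subset K$, which we embed diagonally in $\Gamma\times M$. For a symplectic representation $W$ of $K_M$, put
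\[
\mc M(W)=\Ind_{K_M}^{\Gamma\times M}(W)=(\Gamma\times M)\times_{K_M}(\mf q\times W),
\]
where $\mf q$ is the annihilator of $\mf k_M$ in $\operatorname{Lie}(\Gamma\times M)^*$. This is the Marle--Guillemin--Sternberg model at a point with zero moment \cite{GS,Ma}. Its \emph{base point} is $[1,0,0]$. The dilation
\[
\delta_\eps[\gamma,\alpha,w]=[\gamma,\eps^2\alpha,\eps w]
\]
multiplies the symplectic form and the moment map by $\eps^2$. We let $G\times M$ act on $G\times\mf m$ by $(g',m)(g,\mu)=(g'gm^{-1},\Ad_m\mu)$.

\begin{lem}\label{lem:model}
Let $u$ be hyperbolic, fixed by $M$, and zero on $\mf m$. Suppose that a Levi factor of $G_u$ containing $M$ has as Lie algebra an orthogonal sum $\mf m\oplus\mf a$, where $\mf a$ is central and consists of hyperbolic elements. Then there are a Hamiltonian $G\times M$-space $\Sigma$ and an equivariant map $j:G\times\mf m\to\Sigma$, which pulls back the symplectic form and moment map to those of $\d\langle u+\mu^\flat,\theta\rangle$, such that:
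\begin{enumerate}[(a)]
\item if $\mu\in\mf m$ has zero hyperbolic part, the reduction $\Sigma\red_\mu M$ at the level of $j(1,\mu)$ is $G/M_\mu G^0_{u+\mu^\flat}$;
\item $\Sigma\simeq\mc M(W)$ as a Hamiltonian $\Gamma\times M$-space, and any point with zero moment and stabilizer $K_M$ can be taken as the base point;
\item if $j(g,\mu)$ and $j(g',\mu')$ lie in the same $M$-orbit, then $g^{-1}g'$ is the product of an element of $K_M$ and a matrix with positive eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
Take a presentation $u=v+\zeta^\flat$ with $\zeta$ hyperbolic and $R_\zeta$ the given Levi factor. Then $\zeta\in\mf a$. Let $\mf n_+\subset\mf r$ be the sum of the positive eigenspaces of $\ad\zeta$, and put $Q=M\exp(\mf a)N_+$. This group acts on $T^*M$ through $M$, and we shift its moment map by the character $\zeta^\flat$. Set
\[
\Sigma=\Ind_{QN}^G(\mc O\times T^*M)=\Ind_B^G\big(\mc O\times\Ind_Q^R(T^*M)\big).
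\]
Let $j(g,\mu)$ be the class of $\big((g,u+\mu^\flat),\,v|_{\mf b},\,(1,\mu)\big)$. The last two entries vary in an isotropic submanifold, which gives the formula for the pullback.

If $\mu$ has zero hyperbolic part, then $\ad(\zeta+\mu)$ is invertible on $\mf n_+$. Hence $\Ind_Q^R(\zeta+M\mu)=R/M_\mu\exp(\mf a)$, and (a) follows from Lemma~\ref{lem:duflo}.

The first part of (b) is \eqref{eq:ind}, with $W=T^*E\times\mc O$. A point as in the second part is $[\gamma,0,w]$, with $\gamma$ normalizing $K_M$ and $w$ fixed by $K_M$. Translate $W$ by $w$ and twist it by $\gamma$.

In (c) we have $g^{-1}g'\in QN$, and $K_M$ is a maximal compact subgroup of $QN$.
\end{proof}

\subsection{Two Moser arguments}

\begin{lem}\label{lem:moser}
Let $\xi_{t,s}$ be a smooth family of points whose orbits have constant dimension. Let $C$ be a compact group fixing them all, which is a maximal compact subgroup of each $D_{t,s}=C\,G^0_{\xi_{t,s}}$. Suppose that $\xi_{t,s}|_{\mf c}$ does not depend on $s$. Then the spaces $G/D_{t,s}$ form a Hausdorff Poisson manifold. It has a $\Gamma$-invariant Poisson vector field which lifts $\partial_s$ and preserves the moment map of $\Gamma$.

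Moreover, a $\Gamma$-invariant Poisson vector field which is tangent to the fibers and preserves the moment map has a $\Gamma$-invariant Hamiltonian.
\end{lem}

\begin{proof}
By the constant rank theorem, the groups $D_{t,s}$ form a smooth family. This family is closed, since each of its elements is the product of an element of $C$ and a matrix with positive eigenvalues. So the quotient is a Hausdorff manifold.

The restriction of $\partial_s\xi_{t,s}$ to the Lie algebra of $D_{t,s}$ is invariant and vanishes on $\mf c$. It therefore integrates to a homomorphism $\ell:D_{t,s}\to\R$, smoothly in the parameters. By a partition of unity and averaging over the proper action of $\Gamma$, there is a smooth family of left $\Gamma$-invariant functions $F$ on $G$ with $F(gh)=F(g)+\ell(h)$.

For fixed $t$, the closed form $\d\langle\xi_{t,s},\theta\rangle+\d F\wedge\d s$, in the variables $(g,s)$, descends to the quotient and extends the symplectic forms. Its contraction with $x\in\operatorname{Lie}\Gamma$ is $-\d\langle g\xi_{t,s},x\rangle$. So its kernel is spanned by a vector field as required.

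A vector field as in the last assertion corresponds to a closed $\Gamma$-basic 1-form on each fiber. Its pullback has a primitive on the contractible space $\Gamma\backslash G$. The primitive is $D_{t,s}$-invariant, since this group has finitely many components.
\end{proof}

\begin{lem}\label{lem:reductive}
Let $R_1\subset R$ be reductive algebraic subgroups, with maximal compact subgroups $K_1\subset K_R$. Let $\sigma_t\in\mf r$ be a smooth path of $R_1$-fixed semisimple elements, each with centralizer $\mf r_1$, and let $e\in\mf r_1$ be nilpotent. Let $c_t\in\mf k_R^*$ be a smooth $K_R$-invariant path with $c_t=\dot\sigma_t^\flat$ on $\mf k_1$.

Regard $X_t=R\times_{R_1}R_1e$ as a covering of the orbit $R(\sigma_t+e)$. Then $\bigsqcup_t X_t$ has a $K_R$-invariant Poisson vector field lifting $\partial_t$, complete over compact intervals, along which the moment map of $K_R$ has derivative $c_t$.
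\end{lem}

\begin{proof}
The closed bi-invariant 1-forms $c_t$ on $K_R$ and $\dot\sigma_t^\flat$ on $R_1$ agree on $\mf k_1$. By \eqref{eq:mostow} they define a closed 1-form $\varphi_t$ on $R$. The form $\alpha_t=\langle\dot\sigma_t^\flat,\theta\rangle-\varphi_t$ descends to $R/R_1$, and the symplectic forms of $X_t$ satisfy $\dot\omega_t=\d\alpha_t$. Take $\partial_t+Z_t$, where $i_{Z_t}\omega_t=-\alpha_t$. Along it, the moment map in the direction $x\in\mf k_R$ has derivative $\varphi_t(x)=c_t(x)$.

The map $R\times_{R_1}\mf r_1\to\mf r$, $[r,x]\mapsto r(\sigma_t+x)$, is \'etale where $x$ is nilpotent. Applying the pulled back Poisson structure to $\alpha_t$, we extend $Z_t$ smoothly to a neighborhood of $\overline X=R\times_{R_1}\overline{R_1e}$. The extension is tangent to the $R$-orbits.

On $\overline X$ this map to $\mf r$ is proper, uniformly for $t$ in compact sets. Indeed, $\Ad_r\mf r_1$ is the generalized null space of $\ad(r(\sigma_t+x))$, which varies continuously as the other eigenvalues stay away from zero, and $R_1$ has finite index in the normalizer of $\mf r_1$. Along a trajectory, the image $\mu\in\mf r$ has bounded $\mf k_R$-component and $\tr\mu^2=\tr\sigma_t^2$. By the Cartan decomposition, $\mu$ is bounded. So the trajectory stays in a compact subset of $\overline X$, and it does not leave its orbit.
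\end{proof}

\section{Families of coadjoint orbits}\label{sec:families}

Let $(\g^*\times\R,t,V)$ be the family of a bimodule, and let $\mc L=\bigsqcup L_t$ be the submanifold determined by a leaf.

\begin{thm}\label{thm:trivial}
Over a neighborhood of each value of $t$, the family $\mc L$ has a complete connection. If $\g$ is amenable and $\mc L$ is not closed, the connection can be chosen to annihilate the function $\langle\xi,a\rangle$, with $a$ as in Lemma~\ref{lem:amenable}.
\end{thm}

The proof occupies this section. We take $\Gamma=K\times\exp(\R a)$ in the second case, and $\Gamma=K$ otherwise. We call the given parameter value $0$, and shrink the range of $t$ whenever necessary.

Since $K$ is connected and acts by Hamiltonian flows, the average of $V$ over $K$ is a connection. So we may assume that $V$ is $K$-invariant. The derivative along $V$ of the moment map $\xi\mapsto\xi|_{\mf k}$ is then an equivariant Casimir function. On $\overline{L_t}$ it is a $K$-invariant constant $c_t\in\mf k^*$.

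Take a presentation $v+(\sigma+e)^\flat$ of a point of $L_0$, where $\sigma$ is semisimple and $e$ is nilpotent and commutes with $\sigma$. We fix the following notation.
\begin{itemize}
\item $z=v+\sigma^\flat$ and $\mf s=[\mf r_\sigma,\mf r_\sigma]$.
\item $C\subset K_z$ are maximal compact subgroups of $R_{\sigma+e}\subset R_\sigma$.
\item $H$ is the group generated by $K_z$ and $\exp\mf s$. Its Lie algebra $\mf h$ is the sum of $\mf s$ and the elliptic part of the center of $\mf r_\sigma$.
\item $\mf a$ is the space of $K_z$-fixed hyperbolic elements of the center of $\mf r_\sigma$. It contains the hyperbolic part of $\sigma$.
\item $\mf m$ is the orthogonal complement of $\mf a$ in its centralizer in $\mf r$. The group generated by $K_z$ and $\exp\mf m$ is $M$, and $K_M\supset K_z$ is a maximal compact subgroup of $M$.
\end{itemize}
After a conjugation, $K_M\subset K$.

\subsection{The semisimple part}

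\begin{lem}\label{lem:ss}
There is a smooth curve $z_t$ of semisimple $H$-fixed points, with $z_0=z$ and with orbits of constant dimension, such that:
\begin{enumerate}[(a)]
\item the Lie algebra of a Levi factor of $G_{z_t}$ containing $H$ is the orthogonal sum of $\mf h$ and a central space of hyperbolic elements;
\item $\dot z_t=c_t$ on $\mf k_z$;
\item $L_t=G(z_t+e^\flat)$, and $C$ is a maximal compact subgroup of the stabilizer of $z_t+e^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a presentation for each $L_t$, and let $F_t\subset\overline{L_t}$ be the open set of Lemma~\ref{lem:duflo}(d). It is a finite union of orbits, with a unique one of minimal dimension, and that one is semisimple. Let $\mc Z=\bigsqcup Z_t$ be the family of leaves with $Z_0=Gz$. The main point is that $Z_t\subset F_t$ for every $t\in\R$. Fix $z'\in Z_t$.

\emph{Step 1: there are $\xi\in L_t$ and a hyperbolic $h\in\g$ with $\exp(sh)\xi\to z'$ as $s\to-\infty$.}
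Choose a complement $\mf p$ of $\g_z$ orthogonal to $\mf s$. The transversal $z+\mf p^\circ$ contains the affine space $z+\mf s^\flat$, which is tangent to the annihilator of the radical of $\g_z$. Let $\Lambda$ be the closure of the orbit of $z+e^\flat$ under the connected group of $\mf s$. By the dimension formula in Lemma~\ref{lem:duflo}(c), each orbit in $\Lambda$ is open in a leaf of the transverse Poisson structure. So $\Lambda$ is, near $z$, a closed union of leaves.

Let $\mf s'$ be a maximal semisimple subalgebra of $\g_{z'}$, and take an $\mf s'$-invariant affine transversal at $z'$. On it, the linear action of $\mf s'$ has moment map $\xi\mapsto\xi|_{\mf s'}$. Local flows of $V$ and the action of $G$ give a germ of Poisson diffeomorphism taking $(z,L_0)$ to $(z',L_t)$. By the uniqueness of transverse structures \cite{We}, we obtain an isomorphism of the two transversals.

It takes $\Lambda$ to a closed union of leaves $\Lambda'$, contained in a submanifold tangent to the annihilator of the radical of $\g_{z'}$. On this submanifold $\xi\mapsto\xi|_{\mf s'}$ is a local diffeomorphism, sending $z'$ to $0$. It maps each leaf of $\Lambda'$ by a Poisson immersion, hence into one coadjoint orbit. That orbit is nilpotent if the leaf accumulates at $z'$.

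Take $\xi\in\Lambda'\cap L_t$ in such a leaf and close to $z'$. Use the norm given by a Cartan involution of $\mf s'$. By the Jacobson--Morozov theorem there is a symmetric $h\in\mf s'$ whose backward flow contracts $\xi|_{\mf s'}$ monotonically to $0$. The trajectory of $\xi$ stays in $\Lambda'$, so it converges to $z'$.

\emph{Step 2: $z'\in F_t$.}
Grade $\g$ and $\g^*$ by the eigenvalues of $h$. Then $\xi\in\g^*_{\ge0}$, and its component of degree $0$ is $z'$. Let $B$ be the group of the presentation of $\xi$, and let $\beta\in\mf b^\circ\cap\g^*_{\ge0}$. Since $\xi+s\beta\in L_t$, the points $z'+s\beta_0$ lie in $\overline{L_t}$, and they are fixed by $h$.

Only finitely many orbits of $\overline{L_t}$ meet a small neighborhood of $z'$, because this is true for $\overline{L_0}$ at $z$. On each orbit, the fixed points of $h$ are the critical points of the polynomial $\langle\cdot,h\rangle$, which has finitely many critical values. Therefore $\langle\beta,h\rangle=0$.

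It follows that $h\in\mf b+\g_{>0}$. So $\Ad_\gamma h\in\mf b$ for some $\gamma\in\exp\g_{>0}$. The backward flow of $\Ad_\gamma h$ takes $\xi$ to $\gamma z'$ in the limit. Hence $\gamma z'\in\overline{B\xi}\subset F_t$.

The same argument, with the two parameter values exchanged, shows that the minimal orbit of $F_t$ has dimension at least $\dim Z_0=\dim Z_t$. So $Z_t$ is that minimal orbit, and it is semisimple.

\emph{Step 3: the curve.}
Let $z_t$ be the trajectory of $V$ through $z$. It is fixed by $K_z$ and satisfies (b). The maps $K/K_z\to Z_t$ are homotopic in $\mc Z$, and for $t=0$ the map is a homotopy equivalence. By Proposition~\ref{prop:family}(b) they all are. Thus $K_z$ is a maximal compact subgroup of $G_{z_t}$.

The flow also gives $K_z$-equivariant isomorphisms $\g_z\to\g_{z_t}$. By Whitehead's lemma, their restrictions to $\mf s$ are given by a smooth path in the centralizer of $K_z$. Applying its inverse to $z_t$ makes $z_t$ fixed by $H$ and preserves (b). Since $\mf s$ is maximal semisimple in $\g_{z_t}$, (a) follows.

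Conjugate the presentation for $L_t$ so that its semisimple point is $z_t$ and its reductive group contains $H$. Then $L_t=G(z_t+e_t^\flat)$ for a nilpotent $e_t\in\mf s$. Its $H$-orbit is determined by $t$, by Lemma~\ref{lem:duflo}(b), and has constant dimension. For a nilpotent $e'$ with orbit of this dimension, $e_t\in He'$ if and only if $(z_t+e'^\flat,t)\in\overline{\mc L}$. This is a closed condition on $t$. There are finitely many nilpotent orbits, so $He_t$ is constant. This proves (c).
\end{proof}

\subsection{The hyperbolic part}

We first make the hyperbolic part of $\sigma$ generic in $\mf a$.

\begin{lem}\label{lem:generic}
We can change $\sigma$ by a small element of $\mf a$, and change the curve $z_t$, so that the hyperbolic part of $\sigma$ has centralizer $\mf m\oplus\mf a$ in $\mf r$. The conclusions of Lemma~\ref{lem:ss} remain valid, with (c) replaced by an isomorphism of Hamiltonian $\Gamma$-spaces, smooth in $t$,
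\[
L_t\simeq G/C\,G^0_{z_t+e^\flat}.
\]
\end{lem}

\begin{proof}
Take a small generic $x_0\in\mf a$. The $H$-fixed vectors of $\g_{z_t}$ orthogonal to $\mf h$ form a vector bundle over the $t$-axis, since representations of $H$ are rigid. Extend $x_0$ to a section $x_t$.

For the moment fix $t$, and use a presentation $z_t=v'+\sigma'^\flat$, with group $B'=R'\ltimes N'$ and $H\subset R'$. By Lemma~\ref{lem:ss}(a), $x_t$ is the sum of an element of $\mf n'$ and an $H$-fixed central hyperbolic element $x'$ of $\mf r'_{\sigma'}$. So $z_t+sx_t^\flat$ agrees on $\mf b'$ with $v'+(\sigma'+sx')^\flat$, and is conjugate to it.

In particular this point is semisimple, and its orbit has dimension at most $\dim Z_t$. By semicontinuity, equality holds for $|s|\le2$ if $x_0$ and $t$ are small. Hence $\sigma'+sx'$ has centralizer $\mf r'_{\sigma'}$, and (a) persists. So does (b), since $x_t$ is orthogonal to $\mf h$.

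Now apply Lemma~\ref{lem:moser} to $\xi_{t,s}=z_t+sx_t^\flat+e^\flat$. We obtain a family with parameter $s$, on which $t$ is an invariant function. For fixed $t$, its fibers are $\Ind_{B'}^G(\mc O\times X_s)$, with $X_s$ as in Lemma~\ref{lem:reductive} for the path $\sigma'+sx'$ and $c=0$. That lemma and \eqref{eq:ind} give a complete invariant lift of $\partial_s$ which preserves the moment map. It is a connection, by the last part of Lemma~\ref{lem:moser}.

Proposition~\ref{prop:fiber} with $\beta=t$, together with Remark~\ref{rmk:equiv}, gives an invariant connection which is complete for all small $t$. Its flow from $s=0$ to $s=1$ is the required isomorphism. We replace $z_t$ by $z_t+x_t^\flat$.
\end{proof}

Define $\lambda_t\in\mf h$ by $\lambda_t^\flat|_{\mf h}=z_t|_{\mf h}$, and put
\[
u_t=z_t-\lambda_t^\flat,\qquad \nu_t=\lambda_t+e .
\]
In any presentation of $z_t$ whose reductive group contains $H$, the $H$-fixed element $\lambda_t$ is the elliptic part of the semisimple parameter. So $u_t$ is hyperbolic. For a space $\mf v$ on which $\ad\lambda_t$ acts, let $\rho_t(\mf v)$ be its rank there. If $\mf l_t$ is the quotient of $\g_{u_t}$ by its unipotent radical, Lemma~\ref{lem:duflo} gives
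\begin{equation}\label{eq:dim}
\dim Gu_t+\rho_t(\mf l_t)=\dim Gz_t=\dim Gu_0+\rho_0(\mf m).
\end{equation}

\begin{lem}\label{lem:hyp}
After applying a smooth path in the centralizer of $H$, all the $u_t$ satisfy the hypotheses of Lemma~\ref{lem:model} for the fixed group $M$. Their orbits have constant dimension, and $M_{\lambda_t}$ is independent of $t$.
\end{lem}

\begin{proof}
The group $M$ fixes $u_0$. Let $\mf p$ be an $M$-invariant complement of $\g_{u_0}$. There is a unique small $x\in\mf p$ with $\exp(x)u_t\in u_0+\mf p^\circ$, and it is fixed by $H$. So we may assume that $u_t$ lies in this $M$-invariant transversal.

An $H$-fixed element of $\mf m$ commutes with $\sigma$ and $\mf s$, so it is central in $\mf r_\sigma$. Its hyperbolic part lies in $\mf a$ and is orthogonal to $\mf a$, so the element lies in $\mf h$. Since $u_t$ is $H$-fixed and vanishes on $\mf h$, it vanishes on $\mf m$.

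Let $\mf m_1=\mf m\cap\g_{u_t}$. Let $d$ be its codimension in $\mf m$, and $\mf n_1$ its unipotent radical. Near $u_t$, the orbit $Mu_t$ is isotropic in the intersection of $Gu_t$ with the transversal. That intersection is symplectic, of dimension $\dim Gu_t-\dim Gu_0$. Hence
\[
\dim Gu_t\ge\dim Gu_0+2d .
\]
A Levi factor of $\mf m_1$ containing $\mf h$ injects into $\mf l_t$. So, for small $t$,
\[
\rho_t(\mf l_t)\ge\rho_t(\mf m_1/\mf n_1)\ge\rho_t(\mf m)-d-\dim\mf n_1\ge\rho_0(\mf m)-d-\dim\mf n_1 .
\]
Comparing with \eqref{eq:dim}, we find $\dim\mf n_1\ge d$.

But $\mf n_1$ lies in the orthogonal space $\mf m_1^\perp\subset\mf m$, which has dimension $d$. Thus $\mf n_1=\mf m_1^\perp$. By \cite{BT}, $\mf m_1$ lies in a parabolic subalgebra whose unipotent radical contains $\mf n_1$. Taking orthogonal spaces shows that $\mf m_1$ equals this parabolic subalgebra. A vector annihilated by a parabolic subalgebra is annihilated by $\mf m$. So $d=0$ and $M$ fixes $u_t$.

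All the inequalities are now equalities. Hence $\dim Gu_t$ and $\rho_t(\mf m)$ are constant. The centralizer of $\lambda_t$ in $\mf m$ contains $\mf m\cap\mf r_\sigma$, so it equals it. As centralizers of elliptic elements in $M^0$ are connected, $M_{\lambda_t}$ is constant.

Finally, realize $\mf l_t$ by a Levi factor containing $M$, and let $\mf a_t$ be the orthogonal complement of $\mf m$ in it. Since $\rho_t(\mf l_t)=\rho_t(\mf m)$, the space $\mf a_t$ lies in the centralizer of $\lambda_t$ in $\mf l_t$. This is a reductive subalgebra of $\g_{z_t}$ containing $\mf h$. By Lemma~\ref{lem:ss}(a), $\mf a_t$ consists of commuting hyperbolic elements. It is normalized by $\mf m$, hence centralized by it.
\end{proof}

Note that $K_z$ and $C$ are maximal compact subgroups of $M_{\lambda_t}$ and $M_{\nu_t}$.

\subsection{Deformation to the linear model}

Lemma~\ref{lem:model} now gives $j_t:G\times\mf m\to\Sigma_t$ for each $t$, and $L_t\simeq\Sigma_t\red_{\nu_t}M$. The subgroups used to build $\Sigma_t$ need not be continuous in $t$. We will use $\Sigma_t$ for one $t$ at a time. Smoothness in $t$ will come from the forms $\d\langle u_t+\mu^\flat,\theta\rangle$ and from Proposition~\ref{prop:fiber}.

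\begin{prop}\label{prop:linear}
There are a symplectic representation $W$ of $K_M$ and isomorphisms of Hamiltonian $\Gamma$-spaces, smooth in $t$,
\[
L_t\simeq\mc M(W)\red_{\nu_t}M=\Ind_{K_M}^\Gamma(W\times M\nu_t).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a smooth family of tubes.}
In $G/MG^0_{u_0}\simeq\Ind_{K_M}^\Gamma(W)$, consider the component of the $K_M$-fixed set through the identity coset. It is an orbit of the identity component of the centralizer of $K_M$. The linear model shows that it contains a point with zero moment. It also shows that the moment map is a submersion from this component to the space of $K_M$-fixed covectors vanishing on $\mf k_M$. So the implicit function theorem gives a smooth path $\gamma_t$ centralizing $K_M$, with $\gamma_tu_t=0$ on $\operatorname{Lie}\Gamma$.

The point $j_t(\gamma_t,0)$ has zero moment. Its stabilizer contains $K_M$, so equals $K_M$ by Lemma~\ref{lem:model}(b). At $(\gamma_t,0)$, the form $\d\langle u_t+\mu^\flat,\theta\rangle$ has kernel $\g_{u_t}\cap\mf m^\perp$. Its rank is therefore $\dim Gu_t+2\dim\mf m=\dim\Sigma_t$, which is constant.

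Choose, smoothly in $t$, a $\Gamma\times M$-invariant submanifold through $(\gamma_t,0)$ complementary to the kernel. The equivariant Darboux theorem with parameters gives an invariant neighborhood $\mc T$ of the base point of $\mc M=\mc M(W)$, and a smooth family of equivariant maps
\[
i_t:\mc T\to G\times\mf m,\qquad i_t[1,0,0]=(\gamma_t,0),
\]
such that $j_ti_t$ is symplectic and preserves moment maps. We have
\[
\mc M/M=\Gamma\times_{K_M}\big((\operatorname{Lie}\Gamma/\mf k_M)^*\times W\times\mf m\big),
\]
and we take $\mc T/M$ to be given by a product of three balls.

\emph{Step 2: for small $\mc T$ and $t$, the map $\mc T/M\to\Sigma_t/M$ is injective.}
Its composition with the moment map to $\g^*$ is smooth in $t$. It is an immersion at the base point, because $\g\cdot u_t\cap\mf m^\flat=0$. So it is injective on a fixed neighborhood of that point.

If the claim fails, there are $t_n\to0$ and distinct points $\xi_n$ and $g_n\xi'_n$ with the same image, where $\xi_n,\xi'_n$ tend to the base point and $g_n\in\Gamma$. We may assume $g_n\to g$, using Lemma~\ref{lem:amenable}(c) if $\Gamma\ne K$. The element $\gamma_0^{-1}g\gamma_0$ fixes $u_0$. By Lemma~\ref{lem:model}(c), it is the product of an element of $K_M$ and a matrix with positive eigenvalues. So it lies in $K_MG^0_{u_0}$. Then $g$ fixes the base point of $\Sigma_0/M$, that is, $g\in K_M$. Thus $g_n\xi'_n$ also tends to the base point, a contradiction.

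\emph{Step 3: a family with parameter $\eps$.}
Apply Lemma~\ref{lem:moser} to the points $\eps^{-2}u_t+\nu_t^\flat$, for $\eps\neq0$. We get a manifold $\mc N'$ whose fibers are the spaces $\Sigma_t\red_{\eps^2\nu_t}M$, with symplectic form and moment map divided by $\eps^2$. Let
\[
\mc N''=\{(\xi,t,\eps):\ \xi\in\mc M\red_{\nu_t}M,\ \eps\in\R,\ \delta_\eps\xi\in\mc T/M\}.
\]
By Steps 1 and 2, $j_ti_t\delta_\eps$ induces a smooth open embedding of $\mc N''\cap\{\eps\ne0\}$ in $\mc N'$. It preserves all the structures. Gluing along it, we obtain a Hausdorff Poisson manifold $\mc N$ with a proper $\Gamma$-action. Its fibers are $L_t$ at $\eps=1$ and $\mc M\red_{\nu_t}M$ at $\eps=0$.

Both $\mc N'$ and $\mc N''$ carry invariant Poisson lifts of $\partial_\eps$ which preserve the moment map. On the overlap, their difference corresponds to a closed $\Gamma$-basic 1-form on each fiber. We claim that such forms are exact on all fibers of $\mc N''$. Give $\mf m$ the norm of a Cartan involution for $K_M$. Then $|\Ad_m\nu_t|^2$ is convex on the symmetric space $K_M\backslash M$. So the pullback of the fiber along $M\to M\nu_t$ is a principal $\Gamma$-bundle over a contractible manifold. There the form has a primitive, which descends because $M_{\nu_t}$ has finitely many components.

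So the two lifts differ by the vector field of an invariant Hamiltonian. An invariant partition of unity patches them to a lift on $\mc N$. This makes $\mc N$ a family with parameter $\eps$.

\emph{Step 4: completeness.}
Fix $t$ and identify $\Sigma_t$ with $\mc M$, so that $\psi=j_ti_t:\mc T\to\mc M$ fixes the base point. Write $\psi[1,\alpha,w]=[\gamma',\alpha',w']$ near that point. Since $\psi$ preserves the moment map, $\alpha'=O(|\alpha|+|w|^2)$. Hence $\delta_\eps^{-1}\psi\delta_\eps$ extends smoothly to $\eps=0$, where it is the automorphism of $\mc M$ given by a linear automorphism of $W$.

The maps $\delta_\eps^{-1}$ on $\mc N'$ and $\delta_\eps^{-1}\psi\delta_\eps$ on $\mc N''$ therefore identify the part of $\mc N$ over $t$ with $(\mc M\red_{\nu_t}M)\times\R$. On this product $\partial_\eps$ is complete. It is a connection, again because closed basic 1-forms are exact. Proposition~\ref{prop:fiber} with $\beta=t$, and Remark~\ref{rmk:equiv}, give an invariant connection which is complete for all small $t$. Its flow from $\eps=1$ to $\eps=0$ proves the proposition.
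\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
If $\Gamma\ne K$, the flow of $a$ is free and proper on $\mc L$. Integrating along it, we find a $K$-invariant Hamiltonian on $\mc L$ after whose addition $V\langle\xi,a\rangle=0$. In this case we extend $c_t$ by $c_t(a)=0$. In both cases $V$ is now $\Gamma$-invariant on $\mc L$, and the moment map has derivative $c_t$ along $V$.

By Lemma~\ref{lem:ss}(b), $\dot\lambda_t^\flat=c_t$ on $\mf k_z$. So Lemma~\ref{lem:reductive} applies to the orbits $M\nu_t$ and to $c_t|_{\mf k_M}$. Combine the resulting vector field with fiberwise translation by $c_t$ on $T^*\Gamma$. We obtain a complete vector field on $\bigsqcup_t T^*\Gamma\times W\times M\nu_t$ which preserves the moment map of $K_M$.

By Proposition~\ref{prop:linear}, it descends to a complete $\Gamma$-invariant Poisson lift of $\partial_t$ on $\mc L$. The moment map of $\Gamma$ has derivative $c_t$ along it. By the last part of Lemma~\ref{lem:moser}, it differs from $V$ by a Hamiltonian vector field, so it is a connection.
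\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
By Theorem~\ref{thm:trivial} and Lemma~\ref{lem:basic}(c), the family $\mc L$ has a complete connection over $[0,1]$. Its flow is a symplectomorphism $L_0\to L_1$. Now use Proposition~\ref{prop:family}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:stable} and \ref{thm:exact}]
Since $\R^2$ is Morita equivalent to a point, multiplication by its identity bimodule is an isomorphism $\Pic(\g^*)\to\Pic(\g^*\times\R^2)$. Fix a bimodule. Call a closed union of leaves $Y\subset\g^*$ \emph{good} if $\mc Y\times\R^2$ (for Theorem~\ref{thm:stable}) or $\mc Y$ (for Theorem~\ref{thm:exact}) is complete over $[0,1]$. By Proposition~\ref{prop:family}(c), we must show that $\g^*$ is good.

We use Noetherian induction on invariant algebraic sets $Y$. By Rosenlicht's theorem \cite{Ro}, a nonempty $Y$ has a proper invariant algebraic subset $Z$ and a continuous invariant map $\beta:Y\setminus Z\to\R^d$ whose fibers are finite unions of orbits, each closed in $Y\setminus Z$. By Proposition~\ref{prop:fiber} and Lemma~\ref{lem:basic}(b), it remains to prove the following: \emph{if $L$ is an orbit and $\overline L\setminus L$ is good, then $\overline L$ is good.} We check the hypotheses of Proposition~\ref{prop:glue}.

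\emph{The general case.} Let $(x,y)$ be Darboux coordinates on $\R^2$, and put $\mc Q=\mc L\times\R^2$. Hypothesis (i) is clear, and (ii) follows from Theorem~\ref{thm:trivial}.

For (iii), the Zariski closure of $\overline{L_t}\setminus L_t$ is invariant and has smaller dimension than $L_t$, so it misses $L_t$. Its ideal is generated by a finite dimensional $G$-module of polynomials. Let $F$ be the sum of the squares of a basis. The bracket of $F$ with a linear function is bounded by a multiple of $F$. So $X_{\log F}$ is bounded on $\{F>0\}$.

Take $k=\pm x\,b(\log F)$, where $b\ge0$ vanishes near $-\infty$. With the appropriate sign, its flow preserves $x$ and $F$, and increases $y$ at the rate $b(\log F)$. It moves the $\g^*$-component with speed $|x\,b'|\,|X_{\log F}|$. We can choose $b$ as large as we wish on $\log F(C_0)$, and with $|b'|$ so small that this speed is at most $1$ on the trajectories through $C$. The set $C\cap\supp k$ is compact in $Q_t$, so we may cut off $k$ outside its trajectories. Thus (iii) holds with $\kappa=1$.

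\emph{The amenable case.} If $L$ is closed, so is $\mc L$, and Hamiltonians on $\mc L$ extend to $\g^*\times\R$. Then Theorem~\ref{thm:trivial} and Lemma~\ref{lem:basic}(c) suffice.

Otherwise put $\mc Q=\mc L$ and $y=\langle\xi,a\rangle$, with $a$ scaled so that $|y|\le|\xi|$. Hypothesis (i) follows from Lemma~\ref{lem:amenable}(c) and the choice of norm, and (ii) from Theorem~\ref{thm:trivial}.

For (iii), let $f$ and $\chi$ be given by Lemma~\ref{lem:amenable}(b) for $L_t$. On $L_t$, the vector field $X_{\log f}$ is the constant vector $\pm\d\chi\in\g^*$. Take $k=b(\log f)$, where $b$ vanishes near $-\infty$, is monotone in the direction that makes $y$ increase, and is steep on $\log f(C_0)$. Cut it off as before. Then (iii) holds, with $\kappa$ the largest of the finitely many numbers $|\d\chi|/|\d\chi(a)|$.
\end{proof}

\subsection{Examples}

\begin{examp}
Theorem~\ref{thm:exact} applies to the Lie algebra of every semidirect product of a compact group with a simply connected nilpotent group. This includes the Euclidean, Galilei, Bargmann and oscillator algebras. For these algebras it identifies $\Pic(\g^*)$ with a group of Poisson diffeomorphisms of a vector space, modulo inner ones.
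\end{examp}

\begin{examp}
The derived algebra of any matrix Lie algebra is algebraic. So Theorems~\ref{thm:stable} and \ref{thm:leaves} apply to all perfect Lie algebras, such as the Poincar\'e and Jacobi algebras. They also apply to all Lie algebras defined by polynomial conditions on a matrix group, such as stabilizers of tensors.
\end{examp}

\begin{examp}\label{ex:zero}
Stabilization alone does not turn bimodules into diffeomorphisms. Give a manifold $P$ the zero Poisson structure, and let $B$ be a closed 2-form which is not exact. Adding the pullback of $B$ to the canonical form of $T^*P$ gives a self Morita bimodule \cite{BW}. Its product with the identity bimodule of $\R^{2n}$ has a nonexact symplectic form. A bimodule induced by a Poisson diffeomorphism of $P\times\R^{2n}$ has an exact one.
\end{examp}

\begin{rmk}
Sections~\ref{sec:connections} and \ref{sec:picard} apply to every Lie algebra. The factor $\R^2$ is used only to provide the function $y$ of Proposition~\ref{prop:glue} along nonclosed orbits. Without amenability such an orbit need not carry a nonconstant semi-invariant, and we do not know a substitute for Lemma~\ref{lem:amenable} that works in general.
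\end{rmk}

\end{document}
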